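\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{euscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\EuScript A}
\newcommand{\B}{\EuScript B}
\newcommand{\DD}{\EuScript D}
\newcommand{\EE}{\EuScript E}
\newcommand{\GG}{\EuScript G}
\newcommand{\PP}{\EuScript P}
\newcommand{\RR}{\EuScript R}
\newcommand{\UU}{\EuScript U}
\newcommand{\VV}{\EuScript V}
\newcommand{\WW}{\EuScript W}
\newcommand{\iso}{\cong}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Curved thickenings]{Curved thickenings and quotients of module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
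\section{Introduction}

This paper determines which quotients of the module category of an $A_\infty$-algebra can be produced by adding curvature. The starting point is a theorem of Seidel \cite[Theorem 4.1]{seidel}, which constructs one family of such quotients.

Fix an $A_\infty$-algebra $\A$ over a field, and write $V = H^0(mod(\A))$. An {\em extension} of $\A$ is an $A_\infty$-algebra $\B$ containing it as a subalgebra. Seidel attaches to an extension the algebra $\DD = \A \oplus t\B[[t]]$ with curvature $t$. He proves that the category $modt(\DD)$ of torsion modules is the localization of $mod(\A)$ along a natural transformation $T: (\B/\A)[-1] \otimes_\A - \rightarrow Id$. Torsion modules make sense for any {\em thickening} of $\A$, by which we mean a filtered curved $A_\infty$-algebra with leading term $\A$, or an inverse system of those. Call a thick subcategory $K \subset V$ {\em realizable} if, for some thickening $\DD$, the pullback functor $mod(\A) \rightarrow modt(\DD)$ is the dg quotient by $K$. Our main result (Theorems \ref{th:main} and \ref{th:intrinsic}) has two parts.
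\begin{equation} \label{eq:intro-1}
\parbox{30em}{For every $\A$, the realizable subcategories are exactly those generated by the modules over some set of extensions. A square-zero thickening always suffices. The kernel of the pullback functor is realizable for every thickening, even when that functor is not a quotient.}
\end{equation}
\begin{equation} \label{eq:intro-2}
\parbox{30em}{Suppose that $\A$ is homologically smooth, or that $H(\A)$ has cardinality less than $\aleph_\omega$. Then $K$ is realizable if and only if it is preserved by $U \otimes -$ and $Hom(U,-)$ for all graded vector spaces $U$.}
\end{equation}
In the situation of \eqref{eq:intro-2}, Seidel's theorem accounts for precisely those $K$ which are generated under these operations by one module. Filtered curved algebras account for the countably generated ones. Already for $\A = \C[x]$, the three classes of quotients are different.

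One would like \eqref{eq:intro-2} to hold for all $\A$, but that is false. Theorem \ref{th:counter} gives a counterexample of cardinality $\beth_\omega$, so the bound $\aleph_\omega$ is optimal under the generalized continuum hypothesis. Finally, we extend Seidel's theorem to cases where the answer is not a quotient. If $\B[[t]]$ is replaced by an arbitrary filtered thickening $\EE$ of $\B$, then $modt(\DD)$ is the homotopy pushout of $mod(\A) \leftarrow mod(\B) \rightarrow modt(\EE)$ (Theorem \ref{th:gluing}). In the original situation, $modt(\EE)$ vanishes.

Localization along a single natural transformation has been developed further by Chen and Wang \cite[Section 6]{chen-wang} and by Booth \cite{booth}, who give strict dg models for it. Module categories of curved deformations are studied in \cite{kln,positselski,lehmann-lowen}. Thick subcategories generated by the modules over an algebra are familiar from descent theory \cite{mathew}, and towers of algebras are killed in a monoidal setting in \cite{meyer-wagner}. We know of no earlier converse to Seidel's theorem. Our square-zero construction is a dual form of Drinfeld's idea of adjoining contracting homotopies \cite{drinfeld}, and the proof of \eqref{eq:intro-2} uses the theory of phantom maps \cite{christensen,beligiannis,krause}. Seidel's theorem is not used in the proofs.

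\section{Recognizing a quotient}

This short section contains the criterion by which we will identify quotients. Everything is linear over a field $\K$. Module categories are regarded as small in a larger universe when we form quotients or pushouts.

Let $\GG: \VV \rightarrow \WW$ be a dg functor between pre-triangulated dg categories, and $G: V \rightarrow W$ the functor induced on $H^0$. The {\em kernel} of $G$ is the thick subcategory $K$ of objects sent to zero. We call $\GG$ a {\em localization} if $V/K \rightarrow W$ is an equivalence. This is the same as saying that $\GG$ exhibits $\WW$ as the dg quotient by $K$ \cite{keller,drinfeld}. The following is a variant of the description of quotients by ind-objects in those papers. By a $\VV$-module we mean a dg functor from $\VV$ to chain complexes.

\begin{lemma} \label{th:recognize}
Let $K \subset V$ be a thick subcategory with $G(K) = 0$, and suppose that the image of $G$ generates $W$ as a triangulated category. Suppose also that for each $M$, the $\VV$-module $hom_\WW(\GG M,\GG -)$ is a directed union of submodules $Q$, each having a finite filtration $Q_0 \subset \cdots \subset Q_r = Q$ such that:
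\begin{itemize}
\item[(i)] $\GG$ maps $hom_\VV(M,-)$ isomorphically to $Q_0$;
\item[(ii)] for $j>0$, $Q_j/Q_{j-1} \iso hom_\VV(N_j,-)$ with $N_j \in K$.
\end{itemize}
Then $\GG$ is a localization with kernel $K$.
\end{lemma}

\proof The Yoneda functor from $V^{opp}$ to the derived category of $\VV$-modules is exact and fully faithful. Hence $Q$ is quasi-isomorphic to $hom_\VV(M',-)$ for some $M'$, and the inclusion of $Q_0$ corresponds to a morphism $s: M' \rightarrow M$ with cone in $K$. Explicitly, there is a class $u \in H^0(Q(M'))$ such that $x \mapsto xu$ is a bijection $Hom_V(M',N) \rightarrow H^0(Q(N))$ for all $N$, and $su$ is the identity of $M$. Since $G(s)$ is invertible, the image of $u$ in $W$ is $G(s)^{-1}$.

Every morphism $GM \rightarrow GN$ comes from some $Q$, and so has the form $G(x)G(s)^{-1}$. Thus $V/K \rightarrow W$ is full. If $G(f) = 0$ for some $f: M \rightarrow N$, then $fsu = 0$ in $H^0(Q(N))$ for large enough $Q$. This gives $fs = 0$, so $f$ vanishes in $V/K$. Every morphism in $V/K$ is a morphism of $V$ composed with an isomorphism, and faithfulness follows. A fully faithful exact functor whose image generates is an equivalence. \qed

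\section{Thickenings}

In this section we define the relevant module categories and filter their morphism spaces. The outcome is a sufficient condition for the pullback functor to be a localization.

\subsection*{Notation}
Signs follow \cite{seidel}. All algebras, modules and $A_\infty$-homomorphisms are strictly unital, with unit $e$. The tensor product over $\A$ is the bar construction $\PP \otimes_\A M = \PP \otimes T(\bar\A[1]) \otimes M$, where $\bar\A = \A/\K e$. We write $\VV = mod(\A)$ for the dg category of all left $A_\infty$-modules, and $V = H^0(\VV)$.

It is convenient to view structure maps as operators indexed by words. Let $w$ be a word in a possibly curved $A_\infty$-algebra, $\|w\|$ the sum of the reduced degrees of its letters, and $bw$ its bar differential, including the terms which insert $\mu^0$. A module $M$ is given by operators $m(w) = \mu_M(w,-)$ of degree $\|w\|+1$, linear in $w$, such that
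\begin{equation} \label{eq:module}
\sum_{w = w'w''} (-1)^{\|w'\|} m(w')m(w'') + m(bw) = 0.
\end{equation}
Empty words are allowed. Unitality says that $m(e)$ is the identity, and that $m$ vanishes on all longer words containing $e$. A pre-homomorphism $\phi: M \rightarrow N$ consists of linear maps $\phi(w): M \rightarrow N$ of degree $|\phi| + \|w\|$, which vanish if $w$ contains $e$. The differential and composition are
\begin{align}
\label{eq:d}
& \begin{aligned}
(\partial\phi)(w) = {} & \sum (-1)^{|\phi|\,\|w'\|} m_N(w')\phi(w'') \\
& - (-1)^{|\phi|} \Big( \sum (-1)^{\|w'\|} \phi(w') m_M(w'') + \phi(bw) \Big),
\end{aligned}
\\ \label{eq:compose}
& (\phi\psi)(w) = \sum (-1)^{|\psi|\,\|w'\|} \phi(w')\psi(w'').
\end{align}

\subsection*{Torsion modules}
A {\em filtered thickening} of $\A$ is a curved $A_\infty$-algebra $\DD$ with a complete decreasing filtration $\DD = F^0 \supset F^1 \supset \cdots$, compatible with all operations, such that $\mu^0 \in F^1$ and $\DD/F^1 = \A$. Its {\em graded pieces} $J_n = F^n/F^{n+1}$, $n \geq 1$, are $\A$-bimodules. A word with letters in $F^{i_1},\dots,F^{i_r}$ is said to have weight at least $i_1 + \cdots + i_r$.

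As in \cite[Section 4]{seidel}, a $\DD$-module $M$ is {\em torsion} if it admits a finite decreasing filtration such that words of weight at least $i$ take $F^jM$ to $F^{i+j}M$. The dg category $modt(\DD)$ consists of torsion modules, and of those pre-homomorphisms which vanish on all words of sufficiently large weight. The cone of a closed morphism is again torsion, as one sees by shifting the filtration of its target far enough. Hence $modt(\DD)$ is pre-triangulated. Pullback along $\DD \rightarrow \A$ gives a dg functor
\begin{equation} \label{eq:g}
\GG: \VV \longrightarrow \WW = modt(\DD),
\end{equation}
which we often omit from the notation. Its image generates, because a torsion module is an iterated cone of the modules $F^jM/F^{j+1}M$.

A general {\em thickening} $\DD = (\DD_\lambda)$ is an inverse system of filtered thickenings, indexed by a directed set. The transition maps must be surjective strict homomorphisms, which preserve the filtrations and induce the identity on $\A$. We define $modt(\DD)$ to be the direct limit of the $modt(\DD_\lambda)$ under pullback. This is again pre-triangulated and generated by the image of \eqref{eq:g}. A filtered thickening is a system with one term. The purpose of the extra generality is to allow uncountably many formal variables.

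\subsection*{The type filtration}
Let $\DD$ be a filtered thickening. Choose a splitting $\DD = \A \oplus \prod_n J_n$ of filtered vector spaces, with $e \in \A$. If each letter of a word lies in one factor, its {\em type} $\tau = (n_1,\dots,n_l)$ lists the weights of the letters which are not in $\A$. Write
\[
J_\tau \otimes_\A M = J_{n_1}[1] \otimes_\A \cdots \otimes_\A J_{n_l}[1] \otimes_\A M,
\]
which means $M$ if $\tau$ is empty. For $\A$-modules $M$ and $N$, sorting words by type gives an identification of graded vector spaces
\begin{equation} \label{eq:types}
hom_\WW(M,N) = \bigoplus_\tau hom_\VV(J_\tau \otimes_\A M, N).
\end{equation}
By \eqref{eq:compose}, this respects the action of $\VV$ on either side. Write $\sigma \prec \tau$ if $\sigma$ has smaller total weight than $\tau$, or has the same total weight and more entries. Each type has finitely many predecessors.

\begin{lemma} \label{th:types}
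The differential on \eqref{eq:types} is the sum of the differentials of $\VV$ on the summands, and of terms mapping the summand $\tau$ to summands $\sigma \prec \tau$.
\end{lemma}

\proof The two sums in \eqref{eq:d} preserve the type, since $F^1$ acts trivially on $M$ and $N$. A term of $bw$ replaces a block of letters by one component of $\mu_\DD$, and this cannot decrease the weight. If the weight increases, the type of $w$ precedes that of the new word. All curvature terms are of this kind. Suppose that the weight is unchanged. If the block has at least two letters outside $\A$, the new type has fewer entries, so the type of $w$ again precedes it. In the remaining case the type is unchanged, and the operation is either $\mu_\A$ or a structure map of a bimodule $J_n[1]$. These last terms, together with the two sums, make up the differential of $hom_\VV(J_\tau \otimes_\A M,N)$. \qed

\begin{lemma} \label{th:criterion}
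Let $\DD = (\DD_\lambda)$ be a thickening. Suppose that $G(J \otimes_\A M) = 0$ for every graded piece $J$ of every $\DD_\lambda$, and every $\A$-module $M$. Then $\GG$ is a localization, and its kernel is the thick subcategory generated by these modules $J \otimes_\A M$.
\end{lemma}

\proof Let $K$ be that subcategory. Let $Q_{\lambda,p} \subset hom_\WW(M,-)$ consist of the pre-homomorphisms over $\DD_\lambda$ which vanish in weight greater than $p$. These submodules form an exhaustive directed family. Refine $\prec$ to a total order. By Lemma \ref{th:types}, $Q_{\lambda,p}$ then has a finite filtration which starts with $hom_\VV(M,-)$, and whose other quotients are represented by modules $J_\tau \otimes_\A M$ with $\tau$ nonempty. These lie in $K$, so Lemma \ref{th:recognize} applies. \qed

\section{Extensions and kernels}

This section proves the classification for arbitrary $\A$. We first build a thickening out of any set of extensions, and then go in the opposite direction.

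\subsection*{Restricted modules}
Given an $A_\infty$-homomorphism $\A \rightarrow \B$, let $K(\B) \subset V$ be the thick subcategory generated by the restrictions of all $\B$-modules. Every $\B$-module $N$ is, in $V$, a direct summand of $\B \otimes_\A N$. Hence $K(\B)$ is also generated by the modules $\B \otimes_\A M$. These fit into exact triangles
\begin{equation} \label{eq:triangle}
F(M) \xrightarrow{T_M} M \xrightarrow{\eta_M} \B \otimes_\A M \longrightarrow F(M)[1],
\end{equation}
where $F$ is the tensor product with the shifted cone of $\A \rightarrow \B$. Put $T^p_M = T_M T_{F(M)} \cdots T_{F^{p-1}(M)}$. As in \cite[Section 1]{seidel}, let $V_{nil}$ be the thick subcategory of those $M$ with $T_M^p = 0$ for some $p$. Then
\begin{equation} \label{eq:nil}
K(\B) = V_{nil}.
\end{equation}
Indeed, $T$ vanishes on $\B$-modules. Conversely, if $T^p_M = 0$, then $M$ is a summand of the cone of $T^p_M$, which is built from the modules $\B \otimes_\A F^j(M)$, $j<p$.

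The next lemma, a standard straightening argument (compare \cite{lefevre}), lets us use homomorphisms and extensions interchangeably.

\begin{lemma} \label{th:straighten}
For every $A_\infty$-homomorphism $f: \A \rightarrow \B$, there is an extension $\A \subset \B'$ with $K(\B') = K(\B)$.
\end{lemma}

\proof Let $Z$ be the cone of the identity of the free module $\A$. The dg algebra $End_\K(Z)$ is acyclic, and the module structure is a homomorphism $\A \rightarrow End_\K(Z)$ with injective linear part. Replacing $\B$ by the quasi-isomorphic algebra $\B \times End_\K(Z)$, we may assume that $f^1$ is injective. Choose a linear left inverse $\pi$, and set $g^1 = id_\B$ and $g^r = f^r \circ \pi^{\otimes r}$ for $r>1$. There is a unique $A_\infty$-structure $\B'$ on the space $\B$ for which $g: \B' \rightarrow \B$ is an isomorphism. It is strictly unital, because $g^r$ vanishes on words containing $e$ for $r>1$. The homomorphism $g^{-1}f: \A \rightarrow \B'$ consists of $f^1$ alone, so it is the inclusion of a subalgebra. \qed

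\subsection*{Square-zero thickenings}
Let $\B$ be an extension, and $t$ a variable of degree two and weight one. We write $\A \oplus t\B \subset \B[t]/t^2$ for the thickening whose operations are inherited from $\B$, and whose curvature is $te$. The following is a module version of \cite[Lemma 5.3]{seidel}.

\begin{lemma} \label{th:contract}
The restriction to $\A$ of any $\B$-module $N$ becomes zero in $H^0(modt(\A \oplus t\B))$.
\end{lemma}

\proof Let $n(w)$ be the operators of the $\B$-module structure. If $w$ has exactly one letter in $t\B$ and the others in $\A$, let $\tilde w$ be obtained by erasing $t$, and set $h(w) = n(\tilde w)$. On words of all other types, set $h = 0$. This is a pre-homomorphism of degree $-1$, so \eqref{eq:d} reads
\begin{equation} \label{eq:dh}
(\partial h)(w) = \sum (-1)^{\|w'\|} \big( m(w')h(w'') + h(w')m(w'') \big) + h(bw).
\end{equation}
If $w$ has weight zero, only the terms of $bw$ which insert $te$ contribute. By unitality of $N$, they give the identity for the empty word and zero for all others. If $w$ has weight one, \eqref{eq:dh} is the left hand side of \eqref{eq:module} for $n$ and $\tilde w$, hence vanishes. In higher weight, every term is zero. Thus $\partial h$ is the identity. \qed

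\begin{corollary} \label{th:seidel}
Let $\DD$ be a filtered thickening with $\DD/F^2 = \A \oplus t\B$, all of whose graded pieces are restrictions of $(\B,\A)$-bimodules. Then $\GG$ is a localization with kernel $V_{nil}$.
\end{corollary}

\proof Each $J_n \otimes_\A M$ is a $\B$-module, and $J_1 = t\B$. Apply Lemmas \ref{th:criterion} and \ref{th:contract}, and then \eqref{eq:nil}. \qed

This contains Seidel's theorem, and shows that it persists after reducing modulo $t^r\B[[t]]$ for any $r \geq 2$.

Now take a set of extensions $(\B_i)_{i \in I}$, and consider
\begin{equation} \label{eq:square-zero}
\DD = \A \oplus \prod_{i \in I} t_i\B_i, \qquad t_it_j = 0, \qquad \mu^0_\DD = (t_i e)_{i \in I}.
\end{equation}
More precisely, $\DD$ is the system, indexed by the finite subsets $S \subset I$, of fibre products over $\A$ of the algebras $\A \oplus t_i\B_i$, $i \in S$. If $I \subset \{1,2,\dots\}$, we can instead give $t_i$ weight $i$, and read \eqref{eq:square-zero} literally as a filtered thickening. In both cases the graded pieces are finite sums of bimodules $t_i\B_i$, and the homotopies from Lemma \ref{th:contract} pull back to $\DD$. Lemma \ref{th:criterion} therefore gives:

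\begin{lemma} \label{th:realize}
For the thickening \eqref{eq:square-zero}, $\GG$ is a localization whose kernel is generated by the $K(\B_i)$. \qed
\end{lemma}

\subsection*{The kernel of an arbitrary thickening}
For the converse, we regard a module together with a contracting homotopy as a module over a larger algebra.

\begin{lemma} \label{th:kernel}
Let $\DD$ be a filtered thickening and $p \geq 0$. Let $K_p$ be the class of $\A$-modules whose identity, in $modt(\DD)$, is the boundary of some $h$ vanishing in weight greater than $p$. Then there is an $A_\infty$-homomorphism from $\A$ to a dg algebra $\RR$, such that $K_p$ consists exactly of the restrictions of dg $\RR$-modules.
\end{lemma}

\proof Define a graded unital algebra $\RR$ by generators and relations. The generators are symbols $m(w)$ of degree $\|w\|+1$ for words in $\A$, and $h(w)$ of degree $\|w\|-1$ for words in $\DD$, both linear in $w$. Extend $m$ to words in $\DD$ by projection. The relations are:
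\begin{itemize}
\item[(i)] the equations \eqref{eq:module} for $\A$, and the unitality conditions on $m$;
\item[(ii)] $h(w) = 0$ if $w$ contains $e$ or has weight greater than $p$;
\item[(iii)] the right hand side of \eqref{eq:dh} is $1$ for the empty word, and $0$ for all others.
\end{itemize}
The element $d = m(\emptyset)$ satisfies $d^2 = 0$. Give $\RR$ the differential $[d,-]$. The remaining relations in (i) say that the $m(w)$ for nonempty $w$ form an $A_\infty$-homomorphism $\A \rightarrow \RR$ (with the conventions $\mu^1_\RR = -[d,-]$ and $\mu^2_\RR(x,y) = (-1)^{|x|}xy$).

A module in $K_p$, with a choice of homotopy, is a graded $\RR$-module. Taking the action of $d$ as its differential makes it a dg $\RR$-module, which restricts to the given $\A$-module. Conversely, let $(N,d_N)$ be a dg $\RR$-module. Its restriction to $\A$ has the operators $m(w)$ for nonempty $w$, and $d_N$ in place of $d$. Apart from $d^2 = 0$, the relations involve $d$ only through the graded commutators $[d,m(w)]$ and $[d,h(w)]$. On $N$ we have $d_N^2 = 0$, and $[d_N,x] = [d,x]$ for all $x \in \RR$. So all relations continue to hold with $d_N$ in place of $d$, which shows that $N \in K_p$. \qed

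Every $A_\infty$-module over $\RR$ is quasi-isomorphic to a dg module, so $K(\RR)$ is the thick closure of $K_p$. For a thickening $(\DD_\lambda)$, the kernel of $G$ is the union of the classes $K_p$ over all $p$ and $\lambda$. It is therefore generated by a set of subcategories $K(\RR)$, and by countably many of them in the filtered case. Combining this with Lemmas \ref{th:straighten} and \ref{th:realize}, we arrive at:

\begin{theorem} \label{th:main}
Let $\A$ be any $A_\infty$-algebra, and $K \subset V$ a thick subcategory. The following are equivalent.
\begin{itemize}
\item[(a)] For some thickening $\DD$, the functor $mod(\A) \rightarrow modt(\DD)$ is a localization with kernel $K$.
\item[(b)] For some thickening $\DD$, that functor has kernel $K$.
\item[(c)] $K$ is generated by the subcategories $K(\B_i)$, for a set of extensions $\B_i$.
\end{itemize}
When these hold, one can take $\DD$ in {\rm (a)} to be the square-zero thickening \eqref{eq:square-zero}. The equivalence remains true if one requires $\DD$ to be filtered in {\rm (a)} and {\rm (b)}, and the set to be countable in {\rm (c)}. \qed
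\end{theorem}

The same method shows that the algebra $\B$ in Seidel's theorem need not be given in advance. Recall from \cite{seidel} that $T: F \rightarrow Id$ is {\em ambidextrous} if $F(T_M) = T_{F(M)}$ for all $M$.

\begin{corollary}
Let $\PP \rightarrow \A$ be any bimodule homomorphism which induces an ambidextrous transformation $T$ on $V$. Then the localization along $T$ is $modt(\A \oplus t\B)$ for some extension $\B$.
\end{corollary}

\proof By \cite[Lemma 1.2]{seidel} and its proof, the localization is $V/V_{nil}$, and the cone $C$ of any $T_M$ satisfies $T_C^2 = 0$. These cones generate $V_{nil}$, as in the proof of \eqref{eq:nil}. Hence $V_{nil}$ is the thick closure of the class of modules with $T_M^2 = 0$. Now $T^2$ comes from a bimodule homomorphism $\PP \otimes_\A \PP \rightarrow \A$. So $T_M^2$ has a representative whose components are linear combinations of operators $m(w)$, for nonempty $w$, with coefficients independent of $M$. Repeat the proof of Lemma \ref{th:kernel}, using the components of a nullhomotopy of this representative as the generators $h$. Again $d$ enters their relations only through commutators, and we get $V_{nil} = K(\RR)$. Lemmas \ref{th:straighten} and \ref{th:realize} finish the proof. \qed

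\section{Powers and copowers}

Condition (c) still refers to auxiliary algebras. In this section we replace it by a closure property which can be checked inside $V$.

\subsection*{A necessary condition}
Let $\Theta$ be a dg functor from complexes of vector spaces to themselves. It induces a dg endofunctor of $\VV$: apply $\Theta$ to the underlying complex of a module, to the operators $m(w)$ for nonempty $w$, and to the components of pre-homomorphisms. This commutes with restriction along $\A \rightarrow \B$, and is exact on $V$. Theorem \ref{th:main} therefore implies:
\begin{equation} \label{eq:necessary}
\parbox{30em}{The kernel associated to any thickening is preserved by every $\Theta$.}
\end{equation}
The main examples are the {\em copowers} $U \otimes M$ and the {\em powers} $Hom(U,M)$, for graded vector spaces $U$. These are the direct sums, respectively products, of shifted copies of a single module $M$. Write $\langle X \rangle$ for the smallest thick subcategory which contains $X$ and is closed under powers and copowers.

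\subsection*{Phantom maps}
A module is {\em perfect} if it lies in the thick subcategory generated by $\A$. We will use the following hypothesis:
\begin{equation} \label{eq:pure}
\parbox{30em}{The direct sums of perfect modules generate $V$ as a thick subcategory.}
\end{equation}

\begin{lemma} \label{th:pure}
Condition \eqref{eq:pure} holds if $\A$ is homologically smooth. It also holds if the set $H(\A)$ has cardinality less than $\aleph_\omega$.
\end{lemma}

\proof In the smooth case, the diagonal bimodule lies in the thick subcategory generated by $\A \otimes \A$. So every $M$ lies in the one generated by $\A \otimes M$, which is isomorphic in $V$ to a copower of $\A$.

The second case is known from the theory of purity \cite[Section 11]{beligiannis}, and we recall the reason. For some finite $n$, the category of perfect modules has a skeleton with at most $\aleph_n$ morphisms. Every flat functor on such a category has projective dimension at most $n+1$ \cite{simson,gruson-jensen}. This applies to the restriction $yM$ of $Hom_V(-,M)$, which is a filtered colimit of representable functors. Choose a morphism $P \rightarrow M$ from a direct sum of perfect modules, with $yP \rightarrow yM$ surjective. If $yM$ is projective, $M$ is a summand of $P$. Otherwise the shifted cone $M'$ has $yM' = \ker(yP \rightarrow yM)$, which has smaller projective dimension, and one concludes by induction. \qed

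A morphism is {\em phantom} if its composition with every morphism from a perfect module is zero. The next statement is a form of the ghost lemma \cite{christensen}.

\begin{lemma} \label{th:ghost}
If \eqref{eq:pure} holds, there is an $n$ such that every composition of $n$ phantom morphisms vanishes.
\end{lemma}

\proof Let $n(M)$ be the least positive integer, or $\infty$, such that all compositions of that many phantoms starting at $M$ vanish. It equals $1$ on direct sums of perfect modules, is subadditive in exact triangles, and does not increase on passing to summands. So it is always finite. If it were unbounded, it would be infinite on a suitable countable direct sum. \qed

\subsection*{Endomorphism algebras}
Fix a skeleton of the category of perfect modules. Following the use of ideals of morphisms in \cite{krause}, let $ann(X)$ be the set of morphisms $f: P \rightarrow P'$ in that skeleton such that $gf = 0$ for all $g: P' \rightarrow X[r]$ and $r \in \Z$. There is only a set of possible values of $ann(X)$.

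\begin{lemma} \label{th:end}
Assume \eqref{eq:pure}. For every module $X$ there is an extension $\B$ with $K(\B) = \langle X \rangle$. Moreover, $\langle X \rangle$ contains every $M$ such that $ann(X) \subset ann(M)$.
\end{lemma}

\proof There is a quasi-isomorphism from $\A$ to a dg algebra. In view of Lemma \ref{th:straighten}, we may therefore assume that $\A$ is a dg algebra, identify $V$ with its derived category, and look for a homomorphism instead of an extension. We take $X$ to be a dg module, and $\B = End_\K(X)$.

For a semifree module $P$ there is a natural map
\[
\B \otimes_\A P \longrightarrow Hom_\K(Hom_\A(P,X),X), \qquad x \otimes p \longmapsto \big(\phi \mapsto \pm x(\phi(p))\big).
\]
It is a quasi-isomorphism for $P = \A$, hence for all perfect $P$. Thus $\B \otimes_\A -$ takes a direct sum of perfect modules to a module $\bigoplus_j Hom(U_j,X)$. This is a summand of a copower of $Hom(\bigoplus_j U_j,X)$, so it lies in $\langle X \rangle$. By \eqref{eq:pure}, all modules $\B \otimes_\A M$ lie in $\langle X \rangle$, which means that $K(\B) \subset \langle X \rangle$. The reverse inclusion holds because $X$ is a $\B$-module and $K(\B)$ is closed under powers and copowers.

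Now suppose that $ann(X) \subset ann(M)$. We claim that $T_M$ from \eqref{eq:triangle} is phantom. Equivalently, if $P$ is perfect and $g: P \rightarrow M$ satisfies $\eta_M g = 0$, then $g = 0$. Take $M$ to be semifree, and write it as a directed union of finitely generated semifree submodules $P_j$. Both $Hom_V(P,-)$ and the tensor product commute with directed colimits of dg modules. Hence $g$ factors through some $g_j: P \rightarrow P_j$, and after increasing $j$ we have $\eta_{P_j} g_j = 0$. Every morphism from $P_j$ to the $\B$-module $X[r]$ factors through $\eta_{P_j}$. So $g_j$ lies in $ann(X)$, hence in $ann(M)$, and $g = 0$ as claimed.

Next, $F$ preserves phantoms. To see this, write the source $N$ of a phantom $\phi$ as a directed union of perfect modules $N_j$ in the same way. A morphism from a perfect module to $F(N)$ factors through some $F(N_j)$, and $\phi$ vanishes on $N_j$.

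By naturality, $T_M^n = T_M F(T_M) \cdots F^{n-1}(T_M)$. This is a composition of $n$ phantoms, so it vanishes for large $n$ by Lemma \ref{th:ghost}. By \eqref{eq:nil}, $M \in K(\B)$. \qed

\begin{theorem} \label{th:intrinsic}
Assume \eqref{eq:pure}; for instance, let $\A$ be homologically smooth, or let $H(\A)$ have cardinality less than $\aleph_\omega$. Let $K \subset V$ be a thick subcategory.
\begin{itemize}
\item[(i)] $K$ is realizable if and only if it is closed under powers and copowers.
\item[(ii)] $K$ is realizable by a filtered thickening if and only if it is generated by countably many subcategories $\langle X_i \rangle$.
\item[(iii)] $K = V_{nil}$ for some pair $\A \subset \B$ if and only if $K = \langle X \rangle$ for some $X$.
\end{itemize}
\end{theorem}

\proof Necessity in (i) is \eqref{eq:necessary}. Conversely, let $K$ be closed under powers and copowers. Choose a set of modules $X_i \in K$ on which $ann$ takes all the values that it takes on $K$. By Lemma \ref{th:end}, $K$ is the union of the subcategories $\langle X_i \rangle = K(\B_i)$, and Theorem \ref{th:main} applies.

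One direction of (iii) is Lemma \ref{th:end}. For the other, choose a set of $\B$-modules on which $ann$ takes all the values that it takes on $\B$-modules, and let $X$ be their direct sum. This is a $\B$-module, and $ann(X) \subset ann(N)$ for every $\B$-module $N$. By Lemma \ref{th:end}, $K(\B) = \langle X \rangle$. Finally, (ii) follows from (iii) and the countable case of Theorem \ref{th:main}. \qed

\subsection*{The affine line}
Take $\A = \C[x]$ and a subset $Z \subset \C$. Let $S$ be the multiplicative set generated by the $x-z$ for $z \in Z$. Let $K_Z$ consist of those $M$ on which some $s \in S$ acts as the zero morphism of $V$. This is thick, and closed under powers and copowers. The cone of multiplication by $s$ on any module is built from copowers of the modules $\C_z = \C[x]/(x-z)$, $z \in Z$. Hence $K_Z$ is generated by the $\langle \C_z \rangle$, and the quotient has morphism spaces $S^{-1}Hom_V(M,N)$.

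For $X \in K_Z$, the subcategory $\langle X \rangle$ is contained in $K_{Z'}$ for a finite set $Z'$. Moreover, $\C_z \in K_{Z'}$ only if $z \in Z'$. By Theorem \ref{th:intrinsic}, $K_Z$ is always realizable. It comes from a filtered thickening exactly if $Z$ is countable, and from a pair $\A \subset \B$ exactly if $Z$ is finite. For $Z = \C$, the free module has endomorphism ring $\C(x)$ in $H^0(modt(\DD))$.

In contrast, the kernel of $\C[x,x^{-1}] \otimes_\A -$ contains $\C[x,x^{-1}]/\C[x]$ but not a countable product of copies of it. It is therefore not the kernel associated to any thickening.

\section{A large polynomial ring}

This section shows that Theorem \ref{th:intrinsic}(i) needs a hypothesis on $\A$. Throughout, $\A$ is the ordinary polynomial ring $\K[x_i : i \in I]$, with $|I| = \beth_\omega$. Here $\beth_0 = \aleph_0$, $\beth_{n+1} = 2^{\beth_n}$, and $\beth_\omega = \sup_n \beth_n$. The argument is in the spirit of the classical links between cardinality and cohomology \cite{osofsky,holt}. The additional difficulty is that the coefficients involve sums and products of unrestricted size.

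\subsection*{Linear equations}
Let $\mathfrak R$ be the smallest class of ordinary $\A$-modules which contains $\A$ and is closed under direct sums and products.

\begin{lemma} \label{th:equations}
Let $M \in \mathfrak R$, and let $\kappa$ be an infinite cardinal. Consider a system of equations
\[
\textstyle \sum_v a_{uv} y_v = c_u \qquad (a_{uv} \in \A, \; c_u \in M),
\]
with at most $\kappa$ equations and unknowns, each sum being finite. If the system is solvable in $M/x_iM$ for more than $2^\kappa$ indices $i$, then it is solvable in $M$.
\end{lemma}

\proof For $M = \A$, at most $\kappa$ variables occur in the $a_{uv}$ and $c_u$. Choose one of the given indices $i$ for which $x_i$ does not occur, and put $x_i = 0$ in a solution modulo $x_i$. This gives a solution. The property in the lemma passes to products, since one can solve the system in each factor separately.

It remains to treat a direct sum $M = \bigoplus_{j \in L} M_j$ of modules having the property. After projecting to the summands which are involved in the $c_u$, we may assume that $|L| \leq \kappa$. For each of the given indices $i$, choose elements $y_v^i \in M$ solving the system modulo $x_i$. Record the function which assigns to $v$ the support of $y_v^i$, a finite subset of $L$. There are at most $2^\kappa$ such functions, so a single function $\sigma$ occurs for more than $2^\kappa$ indices.

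Fix $j \in L$. Replace the $c_u$ by their components in $M_j$, and delete all unknowns $y_v$ with $j \notin \sigma(v)$. The resulting system is solvable modulo $x_i$ for each of those indices, hence is solvable in $M_j$. As $j$ varies, these solutions assemble to elements $y_v$ supported in the finite sets $\sigma(v)$. They lie in $M$ and solve the original system. \qed

\subsection*{Vanishing of extension groups}
Choose subsets $I_0 \subset I_1 \subset \cdots \subset I$ with $|I_n| = \beth_{2n}$. Put $Y_n = \A[x_i^{-1} : i \in I_n]$ and $Y = \bigcup_n Y_n$.

\begin{lemma} \label{th:ext}
For every $M \in \mathfrak R$ and every $q$, $Ext^q_\A(Y,M) = 0$.
\end{lemma}

\proof By the Milnor sequence, it is enough to show that $Ext^q_\A(Y_n,M) = 0$ for $q \leq n$. We use induction on $n$. The property $\bigcap_r x_i^r M = 0$ holds for $\A$ and passes to sums and products, which settles $n = 0$.

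Assume the statement for $n$, and put $E = Ext^{n+1}_\A(Y_n,M)$. Since $Y_n$ is flat and $Y_{n+1} \otimes_\A Y_n = Y_{n+1}$,
\[
RHom_\A(Y_{n+1},M) \iso RHom_\A(Y_{n+1}, RHom_\A(Y_n,M)).
\]
This has no cohomology in degrees $\leq n$, and its cohomology in degree $n+1$ is $Hom_\A(Y_{n+1},E)$. The image of a homomorphism $Y_{n+1} \rightarrow E$ is contained in $x_iE$ for all $i \in I_{n+1}$. So we only need to show that any class $[c]$ which lies in all these $x_iE$ is zero.

Let $\kappa = |I_n|$. The polynomial and Laurent polynomial rings on $I_n$ have dimension $\kappa$ over $\K$. Resolving the second over the first and extending scalars, we get a free resolution of $Y_n$ whose terms have rank at most $\kappa$. With that resolution, the equation $\partial y = c$ is a system as in Lemma \ref{th:equations}. It is solvable modulo $x_i$ for every $i \in I_{n+1}$, and $|I_{n+1}| > 2^\kappa$. Hence $[c] = 0$. \qed

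\begin{theorem} \label{th:counter}
For this algebra, the thick subcategory $\langle \A \rangle$ is closed under powers and copowers, but is not the kernel of $mod(\A) \rightarrow modt(\DD)$ for any thickening $\DD$.
\end{theorem}

\proof Consider complexes with zero differential, all of whose terms are in $\mathfrak R$. They form a class closed under powers and copowers, so their thick closure contains $\langle \A \rangle$. Each of them is the product of its shifted terms. By Lemma \ref{th:ext}, $RHom_\A(Y,-)$ therefore vanishes on $\langle \A \rangle$.

Let $\vee$ denote the $\K$-linear dual. Evaluation at the point where all $x_i = 1$ is a nonzero element of $\A^\vee$ which is fixed by each $x_i$. Hence the localization $Y \otimes_\A \A^\vee$ is nonzero, and so is
\[
Hom_\A(Y,\A^{\vee\vee}) \iso (Y \otimes_\A \A^\vee)^\vee.
\]
Thus $\langle \A \rangle$ is not preserved by the double dual functor, and \eqref{eq:necessary} applies. \qed

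For countable $\K$, this algebra has cardinality $\beth_\omega$, which equals $\aleph_\omega$ under the generalized continuum hypothesis.

\begin{remark}
For arbitrary $\A$, one can ask whether the full condition \eqref{eq:necessary} is sufficient. A dg module $N$ over $End_\K(X)$ is the value at $X$ of the functor $Hom_\K(X,-) \otimes_{End_\K(X)} N$. So if $K$ is preserved by all $\Theta$, it is the union of the $K(End_\K(X))$ for $X \in K$. We do not know whether a set of these always suffices to generate it.
\end{remark}

\section{Arbitrary curvature}

This final section returns to a single extension $\A \subset \B$, with no hypothesis on $\A$. Let $\EE$ be any filtered thickening of $\B$, and $\DD \subset \EE$ the preimage of $\A$. For instance, $\EE$ can be any curved formal deformation $\B[[t]]$, in which case $\DD = \A \oplus t\B[[t]]$ with the deformed operations. Pullback gives a commutative square
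\begin{equation} \label{eq:square}
\xymatrix{
mod(\B) \ar[r] \ar[d]_-{r} & modt(\EE) \ar[d] \\
mod(\A) \ar[r] & modt(\DD).
}
\end{equation}
We will show that it is a homotopy pushout. This may be compared with the descriptions of module categories as homotopy pullbacks under extension of scalars in \cite{ben-bassat-block,barkan}.

\subsection*{Tensor categories}
Let $\WW_0$ be the dg category with the objects of $\VV$ and the morphism spaces of $modt(\DD)$. Consider the $\VV$-bimodules
\[
\Phi_n(M,N) = hom_\VV(J_n[1] \otimes_\A M,N).
\]
Since $\Phi_n(M,-)$ is representable, the Yoneda lemma identifies $\Phi_{n_1} \otimes_\VV \cdots \otimes_\VV \Phi_{n_l}$ with the summand of type $(n_1,\dots,n_l)$ in \eqref{eq:types}. For the same reason, this tensor product agrees with the derived one. By \eqref{eq:compose}, the identification is given by composition in $\WW_0$. Hence, if we forget the differential,
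\begin{equation} \label{eq:tensor}
\textstyle \WW_0 = T_\VV\big(\bigoplus_n \Phi_n\big)
\end{equation}
is a tensor category. Use $\VV'$, $\WW_0'$, $\Phi_n'$ for the corresponding objects associated to $\B$ and $\EE$. We choose a splitting of $\EE$ and restrict it to $\DD$, so that the functor $\WW_0' \rightarrow \WW_0$ preserves types. Choose surjective semifree resolutions $\Psi_n \rightarrow \Phi_n'$ of $\VV'$-bimodules.

\begin{lemma} \label{th:resolve}
The category $\UU = T_{\VV'}(\bigoplus_n \Psi_n)$ has a differential, equal to the given one plus terms which lower the type, for which the functor $\UU \rightarrow \WW_0'$ is a quasi-isomorphism of dg categories.
\end{lemma}

\proof On each type, and with the given differentials, the map is a surjective quasi-isomorphism, because both sides compute the same derived tensor product. Suppose that the new differential has been defined on $\Psi_1,\dots,\Psi_{n-1}$. Types $\sigma \prec (n)$ have all their entries less than $n$. So the sums $\UU_{\prec n}$ and $\WW'_{\prec n}$ over these types are dg bimodules, and $\UU_{\prec n} \rightarrow \WW'_{\prec n}$ is a surjective quasi-isomorphism by the type filtration.

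By Lemma \ref{th:types}, the part of $\partial$ on $\Phi_n'$ which lowers the type is a bimodule map $\Phi_n' \rightarrow \WW'_{\prec n}$ of degree one. It is closed because $\partial^2 = 0$. Since $\Psi_n$ is semifree, its composition with $\Psi_n \rightarrow \Phi_n'$ lifts to a closed map $\Psi_n \rightarrow \UU_{\prec n}$. Add that lift to the differential of $\Psi_n$, and extend by the Leibniz rule. Replacing an entry $n$ of a type by some $\sigma \prec (n)$ lowers the type, so the induction continues. At the end, the type filtration shows that $\UU \rightarrow \WW_0'$ is a quasi-isomorphism. \qed

\subsection*{Change of base}
Write $r_!\Psi_n = \VV \otimes_{\VV'} \Psi_n \otimes_{\VV'} \VV$, which is a semifree $\VV$-bimodule.

\begin{lemma} \label{th:induce}
The map $r_!\Psi_n \rightarrow \Phi_n$ induced by restriction is a quasi-isomorphism.
\end{lemma}

\proof The complex $(r_!\Psi_n)(M,N)$ computes
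\[
hom_\VV(r-,N) \otimes^L_{\VV'} \Phi_n' \otimes^L_{\VV'} hom_\VV(M,r-).
\]
By adjunction, the last factor is quasi-isomorphic to $hom_{\VV'}(\B \otimes_\A M,-)$. Two applications of the Yoneda lemma turn the expression into $hom_\VV(J_n[1] \otimes_\B \B \otimes_\A M,N)$. The map to $\Phi_n(M,N)$ becomes composition with
\[
J_n[1] \otimes_\A M \longrightarrow J_n[1] \otimes_\A \B \otimes_\A M \longrightarrow J_n[1] \otimes_\B \B \otimes_\A M,
\]
where the first arrow comes from the unit of the adjunction. This composite is the quasi-isomorphism induced by $J_n \simeq J_n \otimes_\B \B$. \qed

The category $\UU$ is obtained from $\VV'$ by successively adjoining free morphisms, so $\VV' \rightarrow \UU$ is a cofibration. Over a field, the model category of dg categories is left proper \cite{holstein}. By Lemma \ref{th:resolve}, the homotopy pushout of $\VV \leftarrow \VV' \rightarrow \WW_0'$ is therefore the strict pushout of $\VV \leftarrow \VV' \rightarrow \UU$. As a graded category, that is $T_\VV(\bigoplus_n r_!\Psi_n)$. Its functor to \eqref{eq:tensor} preserves types, and by Lemma \ref{th:induce} it is a quasi-isomorphism on each quotient of the type filtration. Hence it is a quasi-isomorphism. Passing to pre-triangulated hulls preserves homotopy pushouts, and turns $\WW_0'$ and $\WW_0$ into $modt(\EE)$ and $modt(\DD)$. We have proved:

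\begin{theorem} \label{th:gluing}
For every extension $\A \subset \B$ and every filtered thickening $\EE$ of $\B$, the square \eqref{eq:square} is a homotopy pushout of pre-triangulated dg categories. \qed
\end{theorem}

If $\EE = \B[[t]]$ has the undeformed operations and curvature $te$, Lemma \ref{th:contract} for the pair $\B \subset \B$ shows that $H^0(modt(\EE)) = 0$. The pushout is then the quotient of $mod(\A)$ by $K(\B) = V_{nil}$, which is Seidel's theorem once more.

\end{document}
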